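# Distributed Exact Shortest Paths in Sublinear Time: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Elkin [E17] gave the first sublinear-time CONGEST algorithm for exact single-source shortest paths. In an undirected $n$-vertex network with hop-diameter $D$ and arbitrary non-negative weights, it takes $O((n\log n)^{5/6})$ rounds if $D=O(\sqrt{n\log n})$, and $O(D^{1/3}(n\log n)^{2/3})$ rounds otherwise.

We give a short, self-contained proof of this theorem. The proof yields the better bound $O((n\log n)^{3/4}+\sqrt{Dn\log n})$, still with no dependence on the weights, and it extends to multiple sources.

Technically, we dispense with the virtual graph, the hopset theorem, and the lemmas that identify the output of a distributed exploration with a hopset. Instead we count the pieces of a shortest path that the exploration fails to learn. The count is immediate once every vertex is placed on a line according to its distance from the source.

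## 1 Introduction

### 1.1 Single-Source Shortest Paths

Let $G=(V,E,\omega)$ be a connected undirected graph with $n\ge 3$ vertices, non-negative weights $\omega$, and hop-diameter $D$. In the CONGEST model each vertex is a processor that initially knows its identifier and the weights of its edges. In each synchronous round it may send one message to each neighbor. As in [E17], a message holds $O(1)$ identifiers, weights or distance estimates. Our estimates are lengths of walks with $n^{O(1)}$ edges, so for polynomially bounded integer weights our messages have $O(\log n)$ bits.

In the *single-source shortest paths* (SSSP) problem, every vertex $v$ must learn its distance $d(r,v)$ from a designated source $r$. In the *shortest path tree* (SPT) problem, it must also learn its parent and children in such a tree. The Bellman-Ford (B-F) algorithm [B58, F56] solves both problems in $O(n)$ rounds, and $\tilde\Omega(D+\sqrt n)$ rounds are necessary [PR99].

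Throughout, we write $M=n\ln n$. "Whp" means with probability $1-O(n^{-a})$, for a constant $a$ of our choice. The main theorem of Elkin [E17, Theorem 4.2] states that, whp, an SPT can be computed in $O(M^{5/6})$ rounds when $D=O(\sqrt M)$, and in $O(D^{1/3}M^{2/3})$ rounds for larger $D$. These bounds do not depend on the aspect ratio of the weights.

In this paper we prove, in the same model, the bound
$$O\big(M^{3/4}+\sqrt{DM}\big).$$
It implies Elkin's theorem for every $D$, and it is sublinear for $D=o(n/\log n)$. The only outside facts we use are a Chernoff bound and pipelined broadcast over a BFS tree.

### 1.2 Extensions

For $s$ sources, the same argument gives $O(\sqrt s\,M^{3/4}+\sqrt{DM})$ rounds if $s\le\sqrt M$, and $O(s\sqrt M)$ rounds otherwise. This implies the multi-source theorems of [E17] as well. We do not revisit the results of [E17] on streaming and large bandwidth.

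### 1.3 Technical Overview

The algorithm of [E17] samples $N$ vertices, so that shortest paths meet the sample every $h$ hops. These vertices form a virtual graph $G'$, whose edges stand for paths with at most $h$ hops. The algorithm builds the *$k$-shortcut hopset* of $G'$, which joins each vertex to its $k$ closest vertices in $G'$. For this it runs a B-F exploration of depth $hk$ in $G$, in which each vertex forwards only $k$ estimates. It then alternates between broadcasts and ordinary B-F explorations.

Most of the analysis in [E17] shows that the first exploration outputs precisely the hopset. This takes a lexicographic order on paths, a nested family of hop-limited shortest paths, and a comparison of three notions of "$k$ closest" (Lemmas 2.2–2.10 there). A separate theorem then bounds the number of hops (Theorem 2.1 there).

We keep the sampling, the truncated exploration and the alternation. Our main idea is that *there is no need to determine what the exploration computes*. It suffices to know what its failures look like. We therefore stop it at depth $h$, break ties arbitrarily, and publish whatever the sampled vertices have found.

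Let $u,v$ be consecutive sampled vertices on a shortest path from $r$, at distance $\ell$ from each other. If neither learns this distance, then each of them has more than $k$ sampled vertices within distance $\ell$.

Now place every vertex on a line, at its distance from $r$. Take two failures on the same path, and consider the shorter one. The ball around its inner endpoint lands inside the interval that the two failures span. So each pair of failures uses up $k$ of the $N$ sampled vertices, and the path has only $O(N/k)$ failures. Each failure is repaired by $h$ rounds of ordinary B-F. The better running time comes from exploring to depth $h$ rather than $hk$.

### 1.4 Related Work

The sampling technique is due to Ullman and Yannakakis [UY91], and B-F with truncated lists appears in Lenzen and Patt-Shamir [LP13]. The overall plan of our algorithm is Elkin's [E17]. The $k$-shortcut hopset is due to Shi and Spencer [SS99]. Nanongkai [N14], in fully connected networks, and Elkin [E17, Section 6], in the streaming model, derive it from the $k$ lightest edges of each vertex. Publishing only depth-$h$ information is in the same spirit.

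The closest relative of our counting lemma is a theorem of Ahmed et al. [ABSKS20, Theorem 5] on additive spanners. It states that if every vertex keeps its $k$ lightest edges, then a shortest path that loses $m$ edges has $\Omega(km)$ neighbors. Their proof also compares the weights of consecutive missing edges, and then bounds the overlaps of neighborhoods. The projection to a line replaces that analysis here. Measuring progress by distance from the source is familiar from stepping algorithms [BGST16, DGSZ21].

Faster distributed SSSP algorithms are known for polynomially bounded integer weights [GL18, FN18, CM20, CF23, RHMGZ23]. For example, Forster and Nanongkai [FN18] achieve $\tilde O(\sqrt{nD})$ rounds. These algorithms use scaling, and their running times grow with the bit-length of the weights, so they do not imply Elkin's theorem. For all-pairs shortest paths, the $\tilde O(n)$-round algorithm of Bernstein and Nanongkai [BN19] is faster than our extension.

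### 1.5 Structure of the Paper

Section 2 builds a small auxiliary graph and shows that it captures most of every shortest path that we need. Section 3 uses it to compute distances and an SPT. Section 4 sets the parameters and completes the proof. Section 5 treats multiple sources.

## 2 Computing the Auxiliary Graph

We may assume that all weights are positive. Indeed, replace $\omega(e)$ by the pair $(\omega(e),1)$, add pairs coordinatewise, and compare them lexicographically. Everything below only adds, subtracts and compares lengths, so it applies verbatim to pairs. A shortest path for the pairs is a shortest path for $\omega$, and the first coordinate of its length is the original distance.

We use the following standard facts [P00, Chapters 3–5]. In $O(D)$ rounds one can build a BFS tree $\tau$ rooted at $r$, and announce its depth and the number of vertices with any given property. Over $\tau$, any $p$ messages, held at arbitrary vertices, can be *broadcast* to all vertices in $O(D+p)$ rounds.

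Let $1\le h\le n$ and $k\ge1$ be integer parameters, and let $c$ be a sufficiently large constant. The set $V'$ of *sampled* vertices contains $r$, and it contains every other vertex independently with probability $q=\min\{1,(c\ln n)/h\}$. Let $N=|V'|$. For the analysis, fix a shortest $r$–$z$ path $P_z$ for every $z\in V$, before the sample is drawn.

**Lemma 2.1.** *Whp, $N\le 1+6cM/h$, and every $h$ consecutive vertices of every path $P_z$ include a sampled vertex.*

**Proof.** There are at most $n^2$ sets of $h$ consecutive vertices on these paths. Each avoids $V'$ with probability at most $(1-q)^h\le n^{-c}$.

The variable $X=N-1$ is binomial, with mean at most $cM/h$. The Chernoff bound [MU05, Theorem 4.4] states that $\Pr[X\ge R]\le 2^{-R}$ whenever $R\ge 6\,\mathbb E X$. For $R=6cM/h\ge 6c\ln n$, this is at most $n^{-c}$. ∎

Denote the event of Lemma 2.1 by $\mathcal A$. The rest of the argument is deterministic.

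The sampled vertices cut $P_z$ into *segments*, which join consecutive sampled vertices, and a *tail*, which leads from the last sampled vertex to $z$ and may have no edges. Under $\mathcal A$, each segment and each tail has at most $h$ edges.

We now describe the exploration. Each vertex $x$ keeps a list of at most $k$ pairs $(y,\lambda)$, with distinct *origins* $y\in V'$ and *values* $\lambda$. Initially a sampled vertex $y$ holds only $(y,0)$, and all other lists are empty. There are $h$ *super-rounds*, of $k$ rounds each. In a super-round every vertex $x$ does the following.

1. It sends its list to its neighbors.
2. It forms its *candidates*: its own pairs, and the pair $(y,\lambda+\omega(x',x))$ for each pair $(y,\lambda)$ received from a neighbor $x'$.
3. It retains one candidate of smallest value for each origin. Among these it keeps the $k$ with smallest values, or all of them if there are fewer. Ties are broken arbitrarily.

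Every value is the length of a walk from its origin. Hence every candidate $(y,\lambda)$ at $x$ satisfies
$$\lambda\ge d(y,x).\tag{1}$$

For a vertex $v$ and a length $\ell$, let $B(v,\ell)=\{y\in V' : d(y,v)\le\ell\}$.

**Lemma 2.2.** *Let $u,v\in V'$ be joined by a shortest path with at most $h$ edges, and let $\ell=d(u,v)$. If $|B(v,\ell)|\le k$, then the final list of $v$ contains $(u,\ell)$.*

**Proof.** Let $x$ be a vertex of the path, and suppose that $(u,d(u,x))$ is a candidate at $x$ in some super-round. By (1), no candidate with origin $u$ has a smaller value. So this pair can be rejected only in favor of $k$ pairs with other origins and with values at most $d(u,x)$. By (1), each such origin $y$ satisfies
$$d(y,v)\le d(y,x)+d(x,v)\le d(u,x)+d(x,v)=\ell .$$
Together with $u$, these origins would be $k+1$ vertices of $B(v,\ell)$. Hence the pair is never rejected.

The pair $(u,0)$ starts in the list of $u$. By induction on $i$, the vertex $x$ that lies $i$ edges along the path holds $(u,d(u,x))$ from the end of super-round $i$ onward. ∎

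When the exploration ends, the sampled vertices broadcast their lists. The *auxiliary graph* $H$ is the undirected multigraph on $V'$ with an edge $\{y,v\}$ of weight $\lambda$ for each pair $(y,\lambda)$ in the list of each $v\in V'$. Every vertex now knows $H$, and can compute its distances $d_H$ locally. By (1) and the triangle inequality,
$$d_H(u,v)\ge d(u,v)\qquad\text{for all }u,v\in V'.\tag{2}$$
Building $H$ takes $O(kh+kN+D)$ rounds.

Call a segment from $u$ to $v$ *missed* if $d_H(u,v)>d(u,v)$. Under $\mathcal A$, we can apply Lemma 2.2 to a segment in both directions. So a missed segment of length $\ell$ satisfies
$$|B(u,\ell)|>k\qquad\text{and}\qquad |B(v,\ell)|>k.\tag{3}$$

**Lemma 2.3.** *Under $\mathcal A$, every path $P_z$ has at most $4N/k+1$ missed segments.*

**Proof.** Let $t(y)=d(r,y)$. Since $G$ is undirected, $t$ maps any ball $B(x,\ell)$ into the interval $[t(x)-\ell,\ t(x)+\ell]$.

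Consider two missed segments of $P_z$, one from $u$ to $v$ and a later one from $u'$ to $v'$. Their lengths are $\ell=t(v)-t(u)$ and $\ell'=t(v')-t(u')$, and $t(v)\le t(u')$. We claim that $t$ maps more than $k$ sampled vertices into the interval $I=[t(u),t(v')]$.

- If $\ell\le\ell'$, then $t(v)-\ell=t(u)$ and $t(v)+\ell\le t(u')+\ell'=t(v')$. So $t$ maps $B(v,\ell)$ into $I$.
- If $\ell'<\ell$, then $t(u')-\ell'\ge t(v)-\ell=t(u)$ and $t(u')+\ell'=t(v')$. So $t$ maps $B(u',\ell')$ into $I$.

In both cases the claim follows from (3).

Suppose that $P_z$ has $m$ missed segments. Pair the first with the second, the third with the fourth, and so on. This gives $\lfloor m/2\rfloor$ intervals of positive length, each ending no later than the next one begins. A point lies in at most two of them. Hence $k\lfloor m/2\rfloor\le 2N$, and so $m\le 4N/k+1$. ∎

## 3 Computing Distances

Every vertex $v$ holds an estimate $\delta(v)$. Initially $\delta(r)=0$, and all other estimates are infinite. The algorithm performs $T=\lfloor 4N/k\rfloor+2$ iterations, each consisting of two steps.

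1. The sampled vertices broadcast their estimates. Then each $v\in V'$ sets
$$\delta(v)\leftarrow\min_{u\in V'}\{\delta(u)+d_H(u,v)\}.$$
2. The network runs $h$ rounds of ordinary B-F. In each round every vertex $v$ sends $\delta(v)$ to its neighbors, and replaces it by $\delta(u)+\omega(u,v)$ if this is smaller, for the best neighbor $u$.

An iteration takes $O(D+N+h)$ rounds.

**Lemma 3.1.** *Under $\mathcal A$, after $T$ iterations $\delta(z)=d(r,z)$ for every $z\in V$.*

**Proof.** Estimates never increase. By (2) and the triangle inequality, they never drop below the true distances. So an estimate that becomes correct stays correct.

Let $Q_1,\dots,Q_g$ be the missed segments of $P_z$ in order, followed by its tail. By Lemma 2.3, $g\le T$. Let $a_i$ and $b_i$ be the first and last vertices of $Q_i$, and let $b_0=r$. We show by induction that $\delta(b_i)$ is correct after $i$ iterations. This holds for $i=0$.

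Let $1\le i\le g$. The vertices $b_{i-1}$ and $a_i$ are sampled, and no segment between them is missed. Hence $d_H(b_{i-1},a_i)=d(b_{i-1},a_i)$, and step 1 of iteration $i$ makes $\delta(a_i)$ correct. The path $Q_i$ has at most $h$ edges and lies on a shortest path from $r$. So step 2 makes $\delta(b_i)$ correct.

Since $b_g=z$, the lemma follows. ∎

Two more rounds produce an SPT. The vertices exchange their estimates. Each $v\ne r$ chooses as its parent a neighbor $u$ with $\delta(u)+\omega(u,v)=\delta(v)$, and informs it. The predecessor of $v$ on $P_v$ is such a neighbor. Since weights are positive, $\delta$ strictly decreases along parent pointers. The pointers therefore lead from $v$ to $r$, along a path of length $d(r,v)$.

## 4 The Bounds

The whole algorithm takes
$$O\big(k(h+N)+T(D+N+h)\big)\tag{4}$$
rounds. Let $\rho$ be the depth of $\tau$, so that $D/2\le\rho\le D$. Before sampling, set
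$$h=\max\{\rho,\lceil\sqrt M\,\rceil\}\le n .$$
After sampling, count $N$ over $\tau$ and set $k=\lceil\sqrt N\,\rceil$. Then $T=O(\sqrt N)$ and $D=O(h)$. Under $\mathcal A$ we also have $N=O(M/h)=O(h)$. Thus (4) is
$$O(h\sqrt N)=O(\sqrt{hM})=O\big(M^{3/4}+\sqrt{DM}\big).$$
Together with Lemmas 2.1 and 3.1, this proves the following theorem.

**Theorem 4.1.** *In an undirected network with arbitrary non-negative weights, whp, the algorithm computes the exact distances from $r$ and a shortest path tree in $O\big((n\log n)^{3/4}+\sqrt{Dn\log n}\big)$ rounds of the CONGEST model.*

**Corollary 4.2** (Elkin [E17, Theorem 4.2]). *Whp, an exact shortest path tree can be computed in $O((n\log n)^{5/6})$ rounds when $D=O(\sqrt{n\log n})$, and in $O(D^{1/3}(n\log n)^{2/3})$ rounds for larger $D$.*

**Proof.** If $D=O(\sqrt M)$, the bound of Theorem 4.1 is $O(M^{3/4})$, and $M^{3/4}\le M^{5/6}$. If $D\ge\sqrt M$, the bound is $O(\sqrt{DM})$, and $\sqrt{DM}\le D^{1/3}M^{2/3}$ because $D\le M$. ∎

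## 5 Multiple Sources

Let $S$ be a set of $s$ sources, and root $\tau$ at any one of them. Suppose first that $s\le\sqrt M$. Put all of $S$ into $V'$, and fix a shortest path from each source to each vertex. The proof of Lemma 2.1 applies with $n^3$ in place of $n^2$, and gives $s\le N\le s+6cM/h$.

We build $H$ once. Lemmas 2.3 and 3.1 hold with any source in the role of $r$, so we run $s$ copies of the algorithm of Section 3 side by side. The total time is
$$O\big(k(h+N)+T(D+sN+sh)\big).$$
Set $h=\max\{\lceil\rho/s\rceil,\lceil\sqrt M\,\rceil\}$ and $k=\lceil\sqrt{sN}\,\rceil$. Then $D=O(sh)$ and $sh=O(M)$, so $N=O(M/h)=O(h)$. Also $T=O(\sqrt{N/s})$, since $N\ge s$. The time is therefore
$$O(h\sqrt{sN})=O(\sqrt{shM})=O\big(\sqrt s\,M^{3/4}+\sqrt{DM}\big).$$

If $s>\sqrt M$, broadcast the identifiers of the sources, and split them into $O(s/\sqrt M)$ groups of size at most $\sqrt M$. Process the groups one after another, in $O(M)$ rounds each. By a union bound, whp all these runs succeed. We have proved the following.

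**Theorem 5.1.** *Whp, exact shortest path trees from $s$ sources can be computed in $O(\sqrt s\,M^{3/4}+\sqrt{DM})$ rounds if $s\le\sqrt M$, and in $O(s\sqrt M)$ rounds otherwise.*

In each of their ranges, the bounds $O(s^{2/3}M^{5/6})$, $O((Ds)^{1/3}M^{2/3})$ and $O(sM^{2/3})$ of [E17, Theorems 5.1 and 5.2] follow.
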